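\documentclass[reqno,11pt,a4paper]{amsart}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Hc}{\mathcal{H}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Sy}{\mathcal{S}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ep}{\varepsilon}
\renewcommand{\phi}{\varphi}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\Var}{Var}

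\begin{document}

\title[Sharp entropy rates for growth-fragmentation]{Sharp rates in the relative entropy method for the growth-fragmentation equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when, and how fast, the generalised relative entropy of the growth-fragmentation equation decays. For arbitrary measurable coefficients admitting Perron eigenelements, the half-life of the quadratic entropy is, up to universal constants, the sum of a Hardy-type constant and a synchronisation time. Consequently an entropy of power type decays exponentially if and only if a Hardy condition and a non-resonance condition hold. For other entropies, such as $u\log u$, we find the exact criterion for time averages in full generality, and for the solution itself when divisions are diffuse. We also characterise the entropy--entropy dissipation inequality for kernels comparable to the uniform one, and answer a question of Balagu\'e, Ca\~nizo and Gabriel.
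\end{abstract}

\maketitle

\section{Introduction}

A structured population model keeps track of a trait that governs the behaviour of each individual. Age was the first such trait \cite{SL}, and size followed in the 1960s \cite{BA,SS}. Two questions have accompanied these models from the start: does a population forget its initial distribution, and how long does this take?

We study the second question for the growth-fragmentation equation
\begin{equation}\label{eq:GF}
\begin{aligned}
\partial_t n(t,x)+\partial_x(g(x)n(t,x))+B(x)n(t,x)&=\int_x^\infty k(x,y)B(y)n(t,y)\dd y,\\
(gn)(t,0)=0,\qquad n(0,x)&=n^0(x).
\end{aligned}
\end{equation}
An individual of size $y$ grows at speed $g(y)$, divides at rate $B(y)$, and leaves fragments distributed according to $k(\cdot,y)$. This kernel may be a measure, as for equal mitosis, and we then write $k(\mathrm dx,y)$.

Let $(\lambda,N,\phi)$ be the Perron eigenelements, and put $\pi=\phi N\dd x$ and $u=ne^{-\lambda t}/N$. The Generalised Relative Entropy (GRE) principle of Michel, Mischler and Perthame \cite{MMP} says that
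\[
\Hc(u)=\int_0^\infty H(u)\dd\pi
\]
is non-increasing in time for every convex $H$. D\k{e}biec, Doumic, Gwiazda and Wiedemann \cite{DDGW} extended it to measure solutions and deduced their convergence. As they point out, the method yields no rate unless the entropy can be bounded by its dissipation.

Such a bound was proved for the quadratic entropy by C\'aceres, Ca\~nizo and Mischler \cite{CCM}, and extended by Balagu\'e, Ca\~nizo and Gabriel \cite{BCG}; see also \cite{GS}. These results concern power-like rates and kernels bounded from below. For mitosis the dissipation is too weak \cite{LP}, and solutions can even oscillate forever \cite{BDG,GM}. Monmarch\'e \cite{Mon} obtained entropy estimates for some conservative models by gradient methods.

Most other work on rates uses weighted $L^1$ or total variation norms, where broad sufficient conditions are now known \cite{PR,MS,BG20,BCGM,CGY,VW}; the flat metric is treated in \cite{DFGM}. Bertoin and Watson \cite{BW,Ber} characterised weak convergence to a profile by means of return times. A spectral gap in $L^1(\phi\dd x)$, as in \cite{BG20}, implies exponential decay of the entropies considered below, but it fails for division rates that are constant at infinity \cite{BG17}. A gap with a stronger weight is not enough (Example~\ref{ex:nogap}). To our knowledge, no necessary and sufficient condition for exponential decay of the quadratic or Boltzmann entropy of \eqref{eq:GF} has been available.

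The purpose of this paper is to give such conditions, and the order of the rate. Let $t_2$ be the time needed to halve the quadratic entropy of every solution. Our main result, Theorem~\ref{thm:main}, states that
\begin{equation}\label{eq:main}
c\,(\K+\Sy)\le t_2\le C\,(\K+\Sy)
\end{equation}
with \emph{universal} constants, whenever the eigenelements exist. Here
\[
\K=\sup_{x>0}\ \min\{\pi(0,x),\pi(x,\infty)\}\,R(x),
\]
where $R(x)$ is the mean time that a cell lineage takes to travel from the median of $\pi$ to the size $x$ and back. It is computed from a linear Volterra equation (Proposition~\ref{prop:volterra}). The quantity $\Sy$ measures how long a cohort stays synchronised. When $\K<\infty$, it is infinite exactly if there are frequencies $\omega_j\to\infty$ such that
\begin{equation}\label{eq:res}
\exp\Big(i\omega_j\int_x^y\frac{\mathrm dz}{g(z)}\Big)\longrightarrow1\quad\text{for $B(y)k(\mathrm dx,y)\dd y$-almost every }(x,y).
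\end{equation}
We then call the coefficients \emph{resonant}. Thus there are two obstructions to exponential decay, and no others.

The same criterion governs every entropy of power type. Each other entropy has its own constant $\K_H$. It gives the half-life of time-averaged solutions for all coefficients, including the oscillating ones (Theorem~\ref{thm:avg}). When divisions are diffuse it also leads to an exact criterion for the solution itself (Theorem~\ref{thm:all}). For bounded rates, the regime of \cite{DDGW}, a threshold appears: $u\log u$ decays exponentially and $u\log\log u$ does not (Corollary~\ref{cor:bounded}). Finally, for kernels comparable to the uniform one we find the order of the best constant in the entropy--entropy dissipation inequality (Theorem~\ref{thm:eed}). This answers the question left open after \cite[Theorem~1.11]{BCG}.

Our method has several sources. The use of return times for \eqref{eq:GF} is due to Bertoin and Watson \cite{BW}. The constant $\K$ is a non-reversible analogue of Muckenhoupt's constant \cite{Muck}, which governs reversible one-dimensional processes \cite{BoG,Chen}. For finite Markov chains, mixing and relaxation times were related to hitting times in \cite{PS,HP,Her}. In particular Hermon \cite{Her} treats non-reversible chains in $L^2$ by averaging in time; see \cite{Xu,EL} for related work on singular-value gaps. To remove the average we use Wei's quantitative Gearhart--Pr\"uss theorem \cite{Wei}.

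Section~\ref{sec2} introduces the entropies, the model and its Green function. Section~\ref{sec3} contains two quantitative GRE inequalities. The long-time results are proved in Section~\ref{sec4} and applied in Section~\ref{sec5}.

\section{Description of the model}\label{sec2}

\subsection{Preliminaries}
Let $\pi$ be a probability measure on $(0,\infty)$. We write $\|\cdot\|_p$ for the norm of $L^p(\pi)$, $\|\cdot\|$ for the operator norm on $L^2(\pi)$, and $\Pi f=\int f\dd\pi$. A \emph{density} is a function $u\ge0$ with $\Pi u=1$. A \emph{Markov operator} is a positive linear operator $M$ on $L^1(\pi)$ with $M1=1$ and $\Pi M=\Pi$. For $r\ge0$ put $e_r(f)=\int(|f|-r)_+\dd\pi$. Then
\[
e_{r+r'}(f+f')\le e_r(f)+e_{r'}(f'),\qquad e_r(Mf)\le e_r(f).
\]

\begin{definition}
A convex function $H:[0,\infty)\to[0,\infty)$ is \emph{admissible} if it is comparable to $(u-1)^2$ on $[0,2]$ and $H(2u)\le CH(u)$ for $u\ge2$.
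\end{definition}

From now on $H$ is admissible. The constants in $\lesssim$ and $\asymp$ depend only on $H$, unless we say otherwise. The function $h(r)=H(1+r)/r$ is continuous and non-decreasing, and
\begin{equation}\label{eq:h}
h(0+)=0,\qquad h(2r)\lesssim h(r),\qquad H(u)\asymp|u-1|\,h(|u-1|).
\end{equation}
For $0<\ep\le1$ and $n\ge1$ define
\[
\Lambda_n(\ep)=\sup\{r/r':\ 0<r'\le r\le1/\ep,\ h(r)\le2^nh(r')\},\qquad \Lambda=\Lambda_1,\qquad \ep_n=\ep\Lambda_n(\ep).
\]
Thus $\Lambda(\ep)$ is the factor by which a peak of height at most $1/\ep$ may have to be diluted to lose half of its entropy. We say that $H$ is of \emph{power type} if $\Lambda$ is bounded, as for $H=u^p-1-p(u-1)$ with $p>1$. For $H=u\log u-u+1$ one has $\Lambda(\ep)\asymp\ep^{-1/2}$. For $H$ of linear growth, as in \cite{DDGW}, one has $\Lambda(\ep)\asymp\ep^{-1}$.

The next lemma, a Marcinkiewicz-type argument, reduces entropy estimates to bounded data.

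\begin{lemma}\label{lem:interp}
Let $M$ be a Markov operator.

\textup{(a)} Suppose that $e_{1/\ep_n}(Mu-1)\le2^{-n}$ for every $\ep$ and every density $u\le1/\ep$. Then $\Hc(Mu)\lesssim2^{-n}\Hc(u)$ for every density $u$.

\textup{(b)} There is $\eta_0=\eta_0(H)>0$ such that, if $\Hc(Mu)\le\eta_0\Hc(u)$ for every density $u$, then
\begin{equation}\label{eq:spread}
\int_EMu\dd\pi\le\tfrac34\quad\text{whenever $u\le1/\ep$ is a density and }\pi(E)\le\min\{\tfrac12,2\ep\Lambda(\ep)\}.
\end{equation}
\end{lemma}

\begin{proof}
(a) Let $f=u-1$ and $r>0$. Let $v$ be the positive or the negative part of $f$, restricted to $\{|f|>r,\ h(|f|)\le2^nh(r)\}$. Its mass $a$ is at most $1$. If $v$ is bounded and non-zero, put $\ep=a/\|v\|_\infty$. Then $v/a\le1/\ep$ and $\Lambda_n(\ep)\ge\|v\|_\infty/r$, so $1/\ep_n\le r/a$. The hypothesis gives $e_r((M-\Pi)v)\le2^{-n}a$. By truncation this also holds for unbounded $v$.

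The operator $M-\Pi$ has norm at most $2$ on $L^1$ and on $L^\infty$. Therefore
\[
e_{4r}(Mf)\le2^{-n}\int_{\{|f|>r\}}|f|\dd\pi+2\int_{\{h(|f|)>2^nh(r)\}}|f|\dd\pi.
\]
Integrate against $\mathrm dh(r)$. The right-hand side becomes $3\cdot2^{-n}\int|f|h(|f|)\dd\pi$. On the left, use $\int(y-4r)_+\dd h(r)\ge\frac y2h(y/8)$ and \eqref{eq:h}.

(b) Choose $r'\le r\le1/\ep$ with $h(r)\le2h(r')$ and $r/r'\ge\Lambda(\ep)/2$. Put $a=\ep r\le1$ and $f=a(u-1)$. Then $1+f$ is a density, $|f|\le r$ and $\|f\|_1\le2a$. Hence $\Hc(1+f)\lesssim ah(r)$. If \eqref{eq:spread} fails, then $\int_EMf\dd\pi\ge a/4$ while $\pi(E)\le4a/r'$. Thus $e_{r'/32}(Mf)\ge a/8$, and
\[
\Hc(1+Mf)\gtrsim h(r'/32)\,e_{r'/32}(Mf)\gtrsim ah(r).
\]
This is impossible if $\eta_0$ is small.
\end{proof}

We shall quote two results.

\begin{proposition}[Muckenhoupt \cite{Muck}]\label{prop:muck}
Let $x_0>0$, let $\nu$ be a positive weight, and put $A=\sup_{x>x_0}\pi(x,\infty)\int_{x_0}^x\nu^{-1}$. The best constant in $\int_{x_0}^\infty(U-U(x_0))^2\dd\pi\le C\int_{x_0}^\infty|U'|^2\nu\dd x$ satisfies $A\le C\le4A$. The symmetric statement holds on $(0,x_0)$.
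\end{proposition}

The lower bound only uses the test functions with $U'=\min\{\nu^{-1},j\}\one_{(x_0,x)}$, $j\ge1$.

\begin{proposition}[Wei \cite{Wei}]\label{prop:wei}
Let $L$ generate a strongly continuous contraction semigroup on a complex Hilbert space. If $\|(i\omega-L)f\|\ge\gamma\|f\|$ for all $\omega\in\R$ and all $f$ in the domain of $L$, then $\|e^{tL}\|\le5e^{-\gamma t}$.
\end{proposition}

\subsection{The model}
We make two standing assumptions.

\smallskip
\noindent\textbf{(A1)} The functions $g>0$ and $B\ge0$ are Borel, and $1/g$, $B/g$ are locally integrable on $(0,\infty)$. The kernel $k(\cdot,y)$ is a non-negative measure on $(0,y)$, measurable in $y$.

\smallskip
The \emph{solution} of \eqref{eq:GF} is the sum of its Duhamel series, whose $j$-th term describes the individuals produced by $j$ divisions. It is defined for measure data.

\smallskip
\noindent\textbf{(A2)} There are $\lambda\in\R$ and a locally absolutely continuous $\phi>0$ such that
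\begin{equation}\label{eq:dual}
-g(y)\phi'(y)+(B(y)+\lambda)\phi(y)=B(y)\int_{(0,y)}\phi(x)k(\mathrm dx,y)\quad\text{a.e.}
\end{equation}
There is a function $N>0$ with $\int\phi N=1$ such that the solution with datum $N$ is $e^{\lambda t}N$.

\smallskip
This is the structure on which the GRE principle rests. Sufficient conditions for it are found in \cite{DG,CGY,VW} and in Section~\ref{sec5}.

From now on $\pi=\phi N\dd x$. Let $S_t$ be the map $\phi n^0\mapsto e^{-\lambda t}\phi n(t)$ on measures. Identifying a function $u$ with the measure $u\pi$, we have $u(t)=S_tu(0)$ for $u=ne^{-\lambda t}/N$. We normalise $\int\phi n^0=1$. Put $A_t=t^{-1}\int_0^tS_\tau\dd\tau$, and define the \emph{half-lives}
\begin{align*}
t_H&=\inf\{t>0:\ \Hc(S_tu)\le\tfrac12\Hc(u)\text{ for all densities }u\},\\
\bar t_H&=\inf\{t>0:\ \Hc(A_tu)\le\tfrac12\Hc(u)\text{ for all densities }u\}.
\end{align*}
We shall see that $S_t$ is a Markov operator, so $\Hc(S_tu)$ is non-increasing by Jensen's inequality. Hence $t_H<\infty$ if and only if there are $C,c>0$ with
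\[
\Hc(u(t))\le Ce^{-ct}\Hc(u(0))\quad\text{for all }t\ge0\text{ and all densities }u(0).
\]
This is what we mean by \emph{exponential decay}. For $H=(u-1)^2$ we write $t_2$ for $t_H$. Thus $t_2=\inf\{t:\|S_t-\Pi\|^2\le1/2\}$.

\subsection{Measure solutions and the tagged cell}
Put $q(y,\mathrm dx)=B(y)\phi(x)k(\mathrm dx,y)/\phi(y)$. By \eqref{eq:dual} its total mass is
\begin{equation}\label{eq:q}
q(y)=B(y)+\lambda-g(y)\phi'(y)/\phi(y),
\end{equation}
so $q/g$ is locally integrable. The \emph{tagged cell} $X_t$ follows $\dot x=g(x)$ and jumps from $y$ to $\mathrm dx$ at rate $q(y,\mathrm dx)$. It is a right-continuous strong Markov process \cite{Davis}. Between jumps, the coordinate $s(x)=\int_1^x1/g$ increases at unit speed. At a jump from $y$ to $x$ it drops by the \emph{lag} $\ell(x,y)=\int_x^y1/g$.

By \eqref{eq:q}, the $j$-th Duhamel term multiplied by $e^{-\lambda t}\phi$ is the law of $X_t$ on the event of $j$ jumps. Hence $S_t\delta_x$ is the law of $X_t$ under $\Pb_x$. Since $S_t\pi=\pi$, the process does not explode from almost every size. It therefore does not explode from any size, because each size is reached from smaller ones with positive probability. So $S_t$ is a Markov operator. Its adjoint $P_tf(x)=\E_xf(X_t)$ is a contraction semigroup on $L^2(\pi)$, strongly continuous by right-continuity of the paths.

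The key property is that $X$ never jumps upwards: \emph{to pass from below $y$ to above $y$, it must visit $y$.} Let $T_y=\inf\{t>0:X_t=y\}$.

\begin{lemma}\label{lem:rec}
For all $x,y>0$ we have $\Pb_x(T_y<\infty)=1$ and $\E_yT_y<\infty$. Moreover
\begin{equation}\label{eq:cycle}
\pi(E)\,\E_yT_y=\E_y\int_0^{T_y}\one_E(X_t)\dd t.
\end{equation}
\end{lemma}

\begin{proof}
Take $a<\min\{x,y\}$ and $b>\max\{x,y\}$. With positive probability the stationary process starts below $a$ and grows beyond $b$. By Poincar\'e recurrence it then visits both $(0,a)$ and $(b,\infty)$ at arbitrarily large times. So, starting from $b$, it almost surely visits $x$ and $y$ at arbitrarily large times. The strong Markov property at $T_x$ gives the first claim.

From a compact set, $y$ is reached within a bounded time with probability bounded below: first grow to the maximum of the set. The right-hand side of \eqref{eq:cycle} is thus finite for relatively compact $E$. The renewal-reward theorem for the stationary process now gives $\E_yT_y<\infty$ and \eqref{eq:cycle} for such $E$. The general case follows by monotone convergence.
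\end{proof}

Let $x_0$ be the median of $\pi$, and set
\[
\rho(x)=\min\{\pi(0,x),\pi(x,\infty)\},\qquad T=T_{x_0},\qquad m=\E_{x_0}T.
\]
Under $\pi$, the variable $2\rho$ is uniform on $(0,1)$. An \emph{excursion} is a piece of path between consecutive visits to $x_0$. For $x\ne x_0$, let $I_x$ be the tail $[x,\infty)$ or $(0,x]$ that does not contain $x_0$. An excursion enters $I_x$ if and only if it visits $x$. Define
\[
R(x)=\frac m{\Pb_{x_0}(T_x<T)}\quad(x\ne x_0),\qquad R(x_0)=m.
\]
This function is non-decreasing as $x$ moves away from $x_0$. By Wald's identity, $R(x)=\E_{x_0}T_x+\E_xT_{x_0}$ for $x\neq x_0$. Let $G(x,E)=\E_x\int_0^T\one_E(X_t)\dd t$ and $F(z)=\E_{x_0}e^{-zT}$. Our three constants are
\begin{equation}\label{eq:constants}
\K=\sup_{x\ne x_0}\rho(x)R(x),\qquad
\Sy=\sup_{|\omega|\ge1/\K}\frac m{|1-F(i\omega)|},\qquad
\K_H=\sup_{0<\ep\le1}\,\sup_{x>0}\,G(x,\Sigma_\ep),
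\end{equation}
where $\Sigma_\ep=\{\ep/2\le\rho\le\ep\Lambda(\ep)\}$. We call the sets $\Sigma_\ep$ \emph{shells}. If $\K=\infty$, then $\Sy=\infty$.

The function $R$ can be computed without probability. One solves \eqref{eq:dual} with the small fragments discarded.

\begin{proposition}\label{prop:volterra}
For $a>0$ let $\psi_a$ solve the Volterra problem
\[
g(y)\psi_a'(y)=(B(y)+\lambda)\psi_a(y)-B(y)\int_{(a,y)}\psi_a(z)k(\mathrm dz,y)\quad(y>a),\qquad\psi_a(a)=1.
\]
For $x\ne x_0$, $a=\min\{x,x_0\}$ and $b=\max\{x,x_0\}$, we have
\[
R(x)=\frac{\psi_a(b)}{(gN)(a+)\,\phi(b)},
\]
where $(gN)(a+)$ is the essential limit from the right.
\end{proposition}

\begin{proof}
Let $U(y)=\Pb_y(T_b<T_a)$ on $[a,b)$, so that $U(b-)=1$. Conditioning on the first jump gives $gU'=qU-\int_{(a,y)}U(z)q(y,\mathrm dz)$. By \eqref{eq:q} and Gronwall's lemma, $\phi U=\phi(a)U(a)\psi_a$. Wald's identity gives $R(x)=\E_aT_a/U(a)$.

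Under $\Pb_a$, the number of visits to $y$ before $T_a$ is geometric, given that it is positive. It equals one with probability tending to $1$ as $y\downarrow a$. So its mean tends to $1$, and \eqref{eq:cycle} gives $\E_aT_a=1/(g\phi N)(a+)$. The formula follows.
\end{proof}

\begin{lemma}\label{lem:green}
We have $\pi(\mathrm dy)\ge\mathrm dy/(g(y)R(y))$ and $G(x,\mathrm dy)=\Gamma(x,y)\pi(\mathrm dy)$, where
\begin{equation}\label{eq:Gamma}
\Gamma(x,y)=\Pb_x(T_y<T)R(y)\le\min\{R(x),R(y)\}\le\frac{\K}{\max\{\rho(x),\rho(y)\}}.
\end{equation}
Moreover $\|G\|\le8\K$ and $\K\le2\K_H$. If $\K<\infty$, the adjoint $G^*$ satisfies
\begin{equation}\label{eq:poisson}
\tau A_\tau f=(I-S_\tau)G^*f\qquad\text{for }f\in L^2(\pi)\text{ with }\Pi f=0.
\end{equation}
\end{lemma}

\begin{proof}
Each visit to $y$ contributes $\mathrm dy/g(y)$ to the occupation measure. Let $v(y)=1/\Pb_y(T<T_y)\ge1$ be the mean number of visits to $y$ before $T$, starting from $y$. Then $G(x,\mathrm dy)=\Pb_x(T_y<T)v(y)\dd y/g(y)$. Taking $x=x_0$ and using \eqref{eq:cycle}, we get $\pi(\mathrm dy)=v(y)\dd y/(g(y)R(y))$. This proves the first claim and the formula for $\Gamma$.

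The strong Markov property gives $\Pb_{x_0}(T_x<T)\Pb_x(T_y<T)\le\Pb_{x_0}(T_y<T)$, that is, $\Gamma(x,y)\le R(x)$ for $x\ne x_0$. Also $\Gamma(x_0,y)=m$, and $m\le2\K$ because $R\ge m$. This proves \eqref{eq:Gamma}. Since
\[
2\int_0^\infty\frac{r^{-1/2}\dd r}{\max\{\rho,r\}}=8\rho^{-1/2},
\]
Schur's test gives $\|G\|\le8\K$.

The set $I_x\cap\{\rho\ge\rho(x)/2\}$ has measure $\rho(x)/2$ and lies in $\Sigma_{\rho(x)}$. An excursion enters it with probability $m/R(x)$. So \eqref{eq:cycle} gives $\rho(x)/2\le\K_H/R(x)$.

Finally, for bounded $\chi$ the Markov property gives
\[
G(I-P_\tau)\chi(x)=\E_x\Big[\int_0^T-\int_\tau^{T+\tau}\Big]\chi(X_t)\dd t=\int_0^\tau\big(P_t\chi(x)-P_t\chi(x_0)\big)\dd t.
\]
Integrating against $f\pi$ yields \eqref{eq:poisson}.
\end{proof}

\section{Quantitative GRE inequalities}\label{sec3}

We begin with the classical route to a rate. The dissipation of the quadratic entropy $\Var(u)=\|u-\Pi u\|_2^2$ is
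\[
D(u)=\int_0^\infty\!\!\int_{(0,y)}\phi(x)B(y)N(y)\,(u(x)-u(y))^2\,k(\mathrm dx,y)\dd y,
\]
see \cite{MMP}. Put $\Phi(x)=\int_0^x\phi$ and
\[
w(x)=\frac{B(x)\Phi(x)}{x\phi(x)}+\frac1{N(x)}\int_x^\infty\frac{B(y)N(y)}y\dd y,\qquad
\mathcal P=\Big\|\frac1w\Big\|_\infty+\sup_{x>0}\,\rho(x)\Big|\int_{x_0}^x\frac{\phi}{\Phi^2wN}\Big|.
\]

\begin{theorem}\label{thm:eed}
If $k(\mathrm dx,y)\ge\mathrm dx/(\kappa y)$ on $(0,y)$, then $\Var(u)\le8\kappa\mathcal P\,D(u)$ for all $u\in L^1(\pi)$. If also $k(\mathrm dx,y)\le\kappa\dd x/y$, then the best constant in this inequality is at least $\mathcal P/(9\kappa)$. In that case the entropy--entropy dissipation inequality holds if and only if $\mathcal P<\infty$.
\end{theorem}

\begin{proof}
The lower bound on $k$ and \eqref{eq:dual} show that $\Phi$ is finite. By truncation we may take $u$ bounded. Let $D_0$ be the functional $D$ with the kernel $\mathrm dx/y$. Introduce the running mean $U(y)=\Phi(y)^{-1}\int_0^yu\phi$, which satisfies $U'=(u-U)\phi/\Phi$. The derivative of $\int_0^y\phi u^2-\Phi U^2$ is $\phi(u-U)^2$. Hence
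\[
\int_0^y\phi(x)(u(x)-u(y))^2\dd x=\Phi(y)(u(y)-U(y))^2+\int_0^y\phi\,(u-U)^2.
\]
Fubini's theorem now diagonalises the dissipation:
\begin{equation}\label{eq:diag}
D_0(u)=\int(u-U)^2w\dd\pi=\int_0^\infty|U'|^2\,\frac{\Phi^2wN}{\phi}\dd x.
\end{equation}
We have $\Var(u)\le2\|u-U\|_2^2+2\|U-U(x_0)\|_2^2$. By \eqref{eq:diag} and Proposition~\ref{prop:muck}, this is at most $8\mathcal PD_0(u)\le8\kappa\mathcal PD(u)$.

Conversely, suppose that $\Var\le C_0D_0$. Indicator functions give $\pi(E)(1-\pi(E))\le C_0\int_Ew\dd\pi$, so $w\ge1/C_0$ a.e. Let $U$ be Lipschitz, with $U'$ compactly supported, and zero on one side of $x_0$. It is the running mean of the bounded function $u=U+\Phi U'/\phi$. Since $x_0$ is the median,
\[
\|U\|_2^2\le2\Var(U)\le4\Var(u)+4\|u-U\|_2^2\le8C_0D_0(u).
\]
By \eqref{eq:diag} and Proposition~\ref{prop:muck}, $\mathcal P\le9C_0$.
\end{proof}

The proof is static, so it applies to any solution of the eigenproblem. Balagu\'e, Ca\~nizo and Gabriel consider self-similar kernels bounded from below. Their rates $g$ and $B$ behave like $x^{\alpha_0}$ and $x^{\gamma_0}$ at zero, and like $x^\alpha$ and $x^\gamma$ at infinity. For $\alpha_0\le1$ they need an upper bound on $\gamma_0$, and they ask whether a spectral gap exists without it. It does.

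\begin{corollary}\label{cor:BCG}
Under Hypotheses 1.1--1.6 of \cite{BCG} with $\gamma\ne0$, the inequality $\Var(u)\le CD(u)$ holds with no further condition on $\gamma_0$.
\end{corollary}

\begin{proof}
Here constants depend on the coefficients. Let $\Theta(x)=\int_1^x(B+\lambda)/g$. The hypotheses give the lower bound on $k$ and $x\Theta'(x)\to\infty$. By \cite[Theorems 1.7--1.9]{BCG} and the monotonicity of $gNe^{\Theta}$, the function $N$ is bounded on $(0,x_0]$, and on $[x_0,\infty)$ we have
\[
N\asymp x^be^{-\Theta}\ \text{ for some }b\in\R,\qquad\phi\asymp x\ \text{ if }\gamma>0,\qquad\phi\asymp x^{\gamma-1}\ \text{ if }\gamma<0.
\]
On $(0,x_0]$ we have $wN\gtrsim1$. So $w\gtrsim1$, and the product in $\mathcal P$ is $\lesssim\rho/\Phi\le\sup_{(0,x_0]}N$.

On $[x_0,\infty)$ we have $\phi/\Phi\lesssim1/x$. Also $w\gtrsim1$, by its first term for large $x$ and by its second term on compact sets. Since $x^je^{-\Theta}$ is eventually decreasing for every $j$,
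\[
\rho(x)\lesssim x\phi(x)N(x),\qquad\int_{x_0}^x\frac{\phi}{\Phi^2wN}\lesssim\int_{x_0}^x\frac{\mathrm dy}{y^2\phi N}\lesssim\frac1{x\phi(x)N(x)}.
\]
Thus $\mathcal P<\infty$.
\end{proof}

For general kernels the dissipation does not control the entropy. The following substitute needs only (A1) and (A2).

\begin{theorem}\label{thm:avg}
For every admissible $H$,
\[
\bar t_H\asymp\K_H\qquad\text{and}\qquad t_H\gtrsim\K_H+t_2.
\]
\end{theorem}

\begin{proof}
\emph{Upper bound.} Assume $\K_H<\infty$. Let $r'\le r\le1/\ep$ with $h(r)\le2^nh(r')$. Choose $r=r_0\ge\dots\ge r_n=r'$ with $h(r_i)\le2h(r_{i+1})$. The numbers $\beta_i=\ep r/r_i$ satisfy $\beta_{i+1}\le\beta_i\Lambda(\beta_i)$ as long as $\beta_i\le1$. So $\{\ep/2\le\rho\le\ep r/r'\}$ is covered by $n$ shells. Taking the supremum over $r,r'$ gives $G(x,\{\ep/2\le\rho\le\ep_n\})\le n\K_H$.

The set $\{\rho<\ep/2\}$ has measure $\ep$, and on it we use the Cauchy--Schwarz inequality and $\|G\|\le8\K$. We obtain
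\begin{equation}\label{eq:occupation}
\int_{\{\rho\le\ep_n\}}G^*v\dd\pi\le8\K+n\K_H\qquad\text{if }0\le v\le1/\ep,\ \Pi v\le1.
\end{equation}
Let $u\le1/\ep$ be a density and $\tau\ge2\K$. By \eqref{eq:Gamma}, $G^*u\le\tau/(2\ep_n)$ on $\{\rho>\ep_n\}$. From \eqref{eq:poisson}, \eqref{eq:occupation} and $\|G^*1\|_1\le8\K$ we get
\[
e_{1/\ep_n}(A_\tau u-1)\le\frac2\tau\,e_{\tau/(2\ep_n)}(G^*u-G^*1)\le\frac{32\K+2n\K_H}\tau.
\]
Choose $n$ large, and then $\tau$ a large multiple of $\K_H$. Lemma~\ref{lem:interp}(a) gives $\bar t_H\lesssim\K_H$.

\emph{Lower bounds.} Suppose that $M=S_\tau$ or $M=A_\tau$ halves the entropy of every density. Testing on densities with values in $[0,2]$ gives $\|M^n-\Pi\|^2\lesssim2^{-n}$. Fix $n=n(H)$ such that $\|M^n-\Pi\|\le1/4$ and $M^n$ satisfies \eqref{eq:spread}. Put $t_*=n\tau$. For $M=S_\tau$ this already shows $t_2\le t_*$. In both cases $M^n=\E S_\xi$ for a random time $\xi\in(0,t_*]$, which we take independent of $X$.

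We first bound $\K$. Let $x\ne x_0$, and let $J$ be the one of $(0,x_0)$ and $(x_0,\infty)$ that contains $x$. Let $Q_t$ be the semigroup of $X$ killed on leaving $J$. Then
\[
\|\E Q_\xi\|\le\|\one_JM^n\one_J\|\le\tfrac12+\tfrac14.
\]
Cutting the time axis at the partial sums of independent copies of $\xi$, we find
\[
\Big\|\int_0^\infty Q_t\dd t\Big\|=\Big\|\sum_{j\ge0}(\E Q_\xi)^j\,\E\int_0^\xi Q_t\dd t\Big\|\le4t_*.
\]
A path that leaves $J$ cannot re-enter it before visiting $x_0$. Hence $G\one_{I_x}=\int_0^\infty Q_t\one_{I_x}\dd t$ on $J$. The time $Y$ that an excursion spends in $I_x$ therefore satisfies
\[
\E Y=m\rho(x),\qquad\Pb(Y>0)\le\frac m{R(x)},\qquad\E Y^2=2m\int_{I_x}G\one_{I_x}\dd\pi\le8mt_*\rho(x).
\]
The inequality $(\E Y)^2\le\Pb(Y>0)\,\E Y^2$ gives $\K\le8t_*$.

Now fix $\ep$. Put $\beta=\min\{\ep\Lambda(\ep),1/4\}$, $E=\{\rho\le\beta\}$ and $\Sigma=\Sigma_\ep\cap E$. By \eqref{eq:Gamma}, $G(x,\Sigma_\ep\setminus E)\le2\K$ and $Z=\sup_xG(x,\Sigma)$ is finite. By the strong Markov property, this supremum may be taken over $x\in\Sigma$.

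For $x\in\Sigma$, the measure $(2\K)^{-1}\E_x\int_0^{T\wedge2\K}\delta_{X_t}\dd t$ has mass at most $1$. It is bounded by $R(x)\pi/(2\K)\le\pi/\ep$, so it is dominated by $u\pi$ for some density $u\le1/\ep$. Since $x_0\notin E$, \eqref{eq:spread} gives
\[
\Pb_x(X_t\in E\text{ for all }t\le2\K+t_*)\le\int_EM^nu\dd\pi\le\tfrac34.
\]
On leaving $E$ the process is at a point $y$ with $\rho(y)\ge\beta$, and there $G(y,\Sigma)\le R(y)\pi(E)\le2\K$. Therefore $Z\le(2\K+t_*)+2\K+\frac34Z$. It follows that $\K_H\lesssim\tau$.
\end{proof}

\section{Long-time asymptotics}\label{sec4}

We now remove the time average. Recall that resonance was defined in \eqref{eq:res}.

\begin{theorem}\label{thm:main}
Assume \textup{(A1)} and \textup{(A2)}. There are universal constants $c,C>0$ such that
\[
c\,(\K+\Sy)\le t_2\le C\,(\K+\Sy).
\]
For every admissible $H$ we have $t_H\gtrsim\K+\Sy$. If $H$ is of power type, then $t_H\asymp\K+\Sy$, and $\Hc$ decays exponentially if and only if $\K<\infty$ and the coefficients are not resonant.
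\end{theorem}

\begin{proof}
By Theorem~\ref{thm:avg} and Lemma~\ref{lem:green}, $\K\lesssim t_2\lesssim t_H$. So we may assume $\K<\infty$.

\emph{Step 1: the resolvent.} Let $L$ be the generator of $P_t$ on complex $L^2(\pi)$. For $\Re z\ge0$ put
\[
G_zf(x)=\E_x\int_0^Te^{-zt}f(X_t)\dd t,\qquad a_z(x)=\E_xe^{-zT},\qquad\Delta(z)=\frac{1-F(z)}m.
\]
Then $\|G_z\|\le8\K$ and $|a_z|\le1$. By \eqref{eq:cycle}, $G_zf(x_0)=m\int fb_z\dd\pi$ for some $b_z$ with $|b_z|\le1$. The strong Markov property at $T$ gives, for $\Re z>0$,
\begin{equation}\label{eq:resolvent}
(z-L)^{-1}f=G_zf+\frac{a_z}{\Delta(z)}\int fb_z\dd\pi.
\end{equation}
We claim that the rank-one term does not degenerate when $\Delta$ is small:
\begin{equation}\label{eq:coherent}
\min\{|a_z(y)|,|b_z(y)|\}\ge1-|\Delta(z)|R(y)\qquad(y\ne x_0).
\end{equation}
To see this, put
\[
\alpha_z=\E_{x_0}[e^{-zT_y}\mid T_y<T],\qquad l_z=\E_y[e^{-zT_y};T_y<T].
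\]
Summing over the successive visits to $y$, we obtain (for the natural version of $b_z$)
\begin{equation}\label{eq:ab}
a_z(y)=\frac{\E_y[e^{-zT};T<T_y]}{1-l_z},\qquad|a_z(y)|\le\frac{1-l_0}{|1-l_z|},\qquad b_z(y)=\alpha_z\frac{1-l_0}{1-l_z}.
\end{equation}
So both $|a_z(y)|$ and $|b_z(y)|$ are at least $|\alpha_za_z(y)|$. Since $\Re(1-e^{-zT})\ge0$,
\[
|\Delta(z)|\ge\frac1m\,\E_{x_0}[\Re(1-e^{-zT});T_y<T]=\frac{1-\Re(\alpha_za_z(y))}{R(y)}.
\]
This proves \eqref{eq:coherent}.

\emph{Step 2: upper bound for $t_2$.} Let $f$ be in the domain of $L$, with $\Pi f=0$. By \eqref{eq:poisson} and duality, $\int_0^\tau P_t\dd t$ has norm at most $16\K$ on functions of mean zero. Integrating against $\ep e^{-\ep\tau}\dd\tau$ gives the same bound for $(\ep-L)^{-1}$. Hence $\|f\|_2\le16\K\|Lf\|_2$, and
\[
\|f\|_2\le32\K\,\|(i\omega-L)f\|_2\qquad\text{for }|\omega|\le1/(32\K).
\]
For $|\zeta|=1$ and $j\in\mathbb N$ one has $|1-\zeta^j-j(1-\zeta)|\le j(j-1)(1-\Re\zeta)$. Taking expectations with $\zeta=e^{-i\omega T}$ gives
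\begin{equation}\label{eq:harmonic}
|\Delta(ij\omega)|\le j^2|\Delta(i\omega)|.
\end{equation}
So $|\Delta(i\omega)|^{-1}\le32^2\Sy$ for $|\omega|\ge1/(32\K)$. For these $\omega$, letting $z\to i\omega$ in \eqref{eq:resolvent} yields
\[
\|f\|_2\le(8\K+32^2\Sy)\,\|(i\omega-L)f\|_2.
\]
Proposition~\ref{prop:wei}, applied on the functions of mean zero, gives $t_2\le C(\K+\Sy)$.

\emph{Step 3: lower bound for $t_2$.} Let $\|P_\tau-\Pi\|^2\le1/2$, $|\omega|\ge1/\K$, and $z=\ep+i\omega$ with $\ep>0$. Then
\[
\|(z-L)^{-1}\|\le\int_0^\infty\|P_t-\Pi\|\dd t+|z|^{-1}\le4\tau+\K.
\]
By \eqref{eq:resolvent}, $\|a_z\|_2\|b_z\|_2\le(4\tau+9\K)|\Delta(z)|$. Suppose that $|\Delta(z)|\le1/(8\K)$. The set $\{\rho\ge1/4\}$ has measure $1/2$, and $R\le4\K$ on it. By \eqref{eq:coherent}, $|a_z|$ and $|b_z|$ are at least $1/2$ there, so $\|a_z\|_2\|b_z\|_2\ge1/8$. Thus $|\Delta(z)|^{-1}\le32\tau+72\K$ in all cases. Letting $\ep\to0$ gives $\Sy\le32t_2+72\K\le Ct_2$.

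\emph{Step 4: entropies of power type.} Suppose $\Lambda\le\Lambda_*$. Then $\Lambda_n\le\Lambda_*^n$. For a density $u\le1/\ep$ we have $\|u\|_2^2\le1/\ep$, and so
\[
e_{1/\ep_n}(S_tu-1)\le\ep_n\|S_tu-1\|_2^2\le\Lambda_*^n\|S_t-\Pi\|^2.
\]
Lemma~\ref{lem:interp}(a) gives $t_H\lesssim t_2$.

\emph{Step 5: resonance.} By \eqref{eq:harmonic}, $\Sy=\infty$ if and only if $F(i\omega_j)\to1$ for some sequence $\omega_j\to\infty$. Let $\Xi=B(y)k(\mathrm dx,y)\dd y$.

Suppose that \eqref{eq:res} holds. The duration of an excursion is the sum of its finitely many lags. The law of the endpoints of each jump is absolutely continuous with respect to $\Xi$. Hence $e^{i\omega_jT}\to1$ almost surely, and $F(i\omega_j)\to1$.

Conversely, let $F(i\omega_j)\to1$. For $y\ne x_0$, \eqref{eq:coherent} gives $|a_{i\omega_j}(y)|\to1$. By \eqref{eq:ab} this forces $\Re l_{i\omega_j}\to l_0$. Therefore
\[
\E_y[1-\cos(\omega_jT_y);\,T_y\le T]\longrightarrow0,
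\]
which also holds for $y=x_0$. Keep only the paths that grow from $y$ to some $y'$, jump to some $x'\le y$, and grow back to $y$ with no further jump. For them $T_y=\ell(x',y')$. The pair $(x',y')$ has a positive density with respect to $\Xi$ on $\{x'\le y<y'\}$. The condition $T_y\le T$ holds if $y=x_0$ or $x_0\notin[x',y']$.

As $y$ runs through $x_0$ and the positive rationals, these pairs exhaust $\Xi$. On each of the countably many resulting sets, $e^{i\omega_j\ell}\to1$ in measure for a finite measure equivalent to $\Xi$. A diagonal subsequence satisfies \eqref{eq:res}.
\end{proof}

Resonance is easy to test. By the Riemann--Lebesgue lemma it fails as soon as some non-zero part of $\Xi$ has an absolutely continuous image under $\ell$. So it fails for every kernel with a density. For equal mitosis, the lag $\ell(y/2,y)$ is absolutely continuous in $y$, with derivative $1/g(y)-1/(2g(y/2))$. If $B>0$, resonance therefore means exactly that $g(2x)=2g(x)$ almost everywhere.

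For an entropy that is not of power type, tall narrow peaks must be diluted by an unbounded factor. This brings in the longest mean waiting time for a division of the tagged cell. By \eqref{eq:q}, it is
\[
\W=\sup_{x>0}\int_x^\infty\frac{\phi(y)}{\phi(x)}\exp\Big(-\int_x^y\frac{B+\lambda}g\Big)\frac{\mathrm dy}{g(y)}.
\]
We say that \emph{divisions are diffuse} if there is $\delta>0$ with the following property: for almost every $y$ with $q(y)>0$, the law $q(y,\cdot)/q(y)$ dominates a measure of mass $\delta$ with Lebesgue density at most $1/(\delta g)$. We also use a smoothing condition that allows singular kernels.

\smallskip
\noindent\textbf{(M)} There are $t_0,\delta>0$ such that, for every $x$, some stopping time $\sigma\le t_0$ has the following property. The $\Pb_x$-law of $(\sigma,X_\sigma)$ dominates a measure $\vartheta(\mathrm dt)f(t,y)\dd y/g(y)$ of mass $\delta$, where $\vartheta$ is a probability measure and $0\le f\le1/\delta$.

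\begin{theorem}\label{thm:all}
Let $H$ be admissible and not of power type.

\textup{(a)} Always $t_H\gtrsim\K_H+\Sy+\W$.

\textup{(b)} Under \textup{(M)}, $\Hc$ decays exponentially if and only if $\K_H<\infty$.

\textup{(c)} If divisions are diffuse, $\Hc$ decays exponentially if and only if $\K_H+\W<\infty$.
\end{theorem}

\begin{proof}
(a) Only $\W$ remains to be bounded. Suppose that $S_\tau$ halves the entropy. By Lemma~\ref{lem:interp}(b), $S_{t_*}$ satisfies \eqref{eq:spread} for some $t_*\lesssim\tau$. Consider the sizes from which the probability of no jump before $t_*$ exceeds $3/4$. They form an open set; suppose that it is not empty.

Growth during the time $t_*$ is a translation in the coordinate $s$, so it preserves null sets. Hence, for some fixed $C$, the open set contains sets $E_0$ of arbitrarily small measure $\ep$ whose images $E$ satisfy $\pi(E)\le C\ep$. Since $\Lambda(\ep)\to\infty$, the density $\one_{E_0}/\ep$ violates \eqref{eq:spread}. So the open set is empty, and the Markov property gives $\W\le4t_*$.

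(b) Assume (M) and $\K_H<\infty$. Constants may now depend on the coefficients. We first show that, for some $C_1\ge1$,
\begin{equation}\label{eq:smooth}
(S_{t_0}\delta_x)\wedge\frac{C_1\pi}{\rho(x)}\quad\text{has mass at least $\delta/2$, for every }x.
\end{equation}
For $y\ne x_0$ we have
\[
\Pb_x(X_t\in I_y\text{ for some }t\le t_0)\le\frac{R(x)+C_0}{R(y)}.
\]
This is trivial if $x\in I_y$. Otherwise \eqref{eq:Gamma} bounds the probability of entering $I_y$ before $T$ by $R(x)/R(y)$. Each later excursion enters $I_y$ with probability $m/R(y)$, and the mean number of excursions begun by time $t_0$ is bounded.

Since $R$ is monotone on each side of $x_0$, it follows that $\Pb_x(R(X_\sigma)>b)\le\delta/2$ for $b=4(R(x)+C_0)/\delta$. On $\{R\le b\}$, Lemma~\ref{lem:green} gives $\mathrm dy/g\le b\pi$. Restrict the measure in (M) to this set and let it evolve until $t_0$. The result has mass at least $\delta/2$ and is bounded by $b\pi/\delta$. This proves \eqref{eq:smooth}.

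Under resonance, $\exp(i\omega_j(s(X_{t_0})-s(x)-t_0))\to1$ almost surely, so $S_{t_0}\delta_x$ would be singular. This contradicts \eqref{eq:smooth}. Hence $t_2<\infty$ by Theorem~\ref{thm:main}.

We now verify the hypothesis of Lemma~\ref{lem:interp}(a). Fix $n$, put $\eta=2^{-n}$, and choose $j$ with $(1-\delta/4)^j\le\eta/4$. Given $\ep$, put
\[
\beta=\min\{\tfrac12,\,jC_1\ep_n\},\qquad\zeta=\inf\{t\ge0:\rho(X_t)\ge\beta\}\le T.
\]
Let $0\le v\le1/\ep$ with $\Pi v\le1$. By \eqref{eq:occupation} and \eqref{eq:Gamma},
\[
\int\E_x[\zeta]\,v(x)\,\pi(\mathrm dx)\le Z:=8\K+n\K_H+2\K\log(jC_1).
\]
Put $t_1=t_0+8Z/\eta$, which does not depend on $\ep$. If $\Pi v\ge\eta/4$, then at least half of the mass of $v$ has $\zeta\le t_1-t_0$. Applying \eqref{eq:smooth} at the time $\zeta$, we split $S_{t_1}v$ into two non-negative parts. The first is bounded by $C_1/\beta$. The second is bounded by $1/\ep$ and has mass at most $(1-\delta/4)\Pi v$. Iterating on the second part, we get for every density $u\le1/\ep$
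\[
S_{jt_1}u=u'+u'',\qquad0\le u'\le jC_1/\beta,\qquad\|u''\|_1\le\eta/4.
\]
If $\beta<1/2$, then $|u'-1|\le1/\ep_n$, so $e_{1/\ep_n}(S_tu-1)\le\eta$ for all $t\ge jt_1$. If $\beta=1/2$, then
\[
\|S_{jt_1+t}u-1\|_1\le2jC_1\|S_t-\Pi\|+\eta/2\le\eta
\]
for large $t$, uniformly in $\ep$ and $u$. Lemma~\ref{lem:interp}(a) with $n$ large gives $t_H<\infty$. The converse is part (a).

(c) If divisions are diffuse and $\W<\infty$, let $\sigma$ be the minimum of $t_0=2\W$ and the first jump time. Then (M) holds with $\delta/2$ in place of $\delta$. Apply (a) and (b).
\end{proof}

\section{Examples}\label{sec5}

In this section constants depend on the coefficients. Write
\[
\Lc V(y)=g(y)V'(y)+\int(V(x)-V(y))\,q(y,\mathrm dx).
\]
We use the standard Foster--Lyapunov bound. Suppose that, from a set $J$, the size $x_0$ is reached within a bounded time with probability bounded below. Then $G(\cdot,J)$ is bounded. For $V,W\ge0$ with $V$ of class $C^1$, Dynkin's formula gives
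\begin{equation}\label{eq:foster}
\Lc V\le-W+C\one_J\quad\Longrightarrow\quad GW\le V+C'.
\end{equation}
When $\phi$ is explicit, this also verifies (A2). Indeed, in the examples below the process does not explode and all sizes communicate. The bound \eqref{eq:foster}, with any size in place of $x_0$, makes the mean return time finite. Then \eqref{eq:cycle} defines an invariant probability measure with a positive Lebesgue density, which we write as $\phi N$.

We start with bounded rates. Case (ii) includes the mitosis equation of \cite{PR}.

\begin{corollary}\label{cor:bounded}
Assume one of the following.

\textup{(i)} The rates $g$ and $B$ lie between positive constants, and $k$ has a density with $\kappa^{-1}\le yk(x,y)\le\kappa$. Moreover \textup{(A2)} holds, with $\lambda\ge0$ and $\phi$ of at most polynomial growth (as in \cite{DG}).

\textup{(ii)} We have $g=1$, $B$ is a positive constant, and $k(\cdot,y)$ is the image of a finite non-zero measure on $(0,1)$ under $z\mapsto zy$.

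Then $\Hc$ decays exponentially if and only if $\Lambda(\ep)=O(\ep^{-\theta})$ for some $\theta<1$. In particular, the entropies that grow like $u^p$ $(p>1)$ or $u(\log u)^a$ $(a>0)$ decay exponentially. Those that grow like $u\log\log u$ or $u$ do not.
\end{corollary}

\begin{proof}
We first show that, for some $z_0<1$,
\begin{equation}\label{eq:qprop}
\sup q<\infty,\qquad\inf_yq(y,(0,z_0y))>0,\qquad\lim_{z\to0}\,\sup_yq(y,(0,zy))=0.
\end{equation}
In case (ii) $\phi$ is constant, and this is clear. In case (i) put $v=x\phi/\Phi$. Then $B/(\kappa v)\le q\le\kappa B/v$ and
\[
\frac{v'}v=\frac{1-v}x+\frac{B+\lambda-q}g.
\]
On $[1,\infty)$ we have $v'\le Cv-c$, so positivity forces $v\ge c/C$. Where $v\ge2\kappa$ we have $q\le B/2$, and hence $\phi'/\phi\ge c$. For large $x$, also $v'>0$ whenever $2\kappa\le v\le4\kappa$. If $v$ exceeded $2\kappa$ at a large size, it would stay above $2\kappa$, and $\phi$ would grow exponentially. So $v\asymp1$ on $[1,\infty)$.

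On $(0,1]$, \eqref{eq:q} gives $-C\Phi/x\le\phi'\le C\phi$. The upper bound gives $\phi\gtrsim1$. The lower bound gives first $\phi\lesssim1+|\log x|$, and then $\phi\lesssim1$. Thus $v\asymp1$ everywhere. Consequently $q(y,(0,zy))\asymp\Phi(zy)/\Phi(y)$, which lies between two positive powers of $z$. This proves \eqref{eq:qprop}.

Next, (M) holds with $\sigma=t_0=2$. Consider the paths with exactly one jump before $t_0$, occurring at a time $t\in[1,2]$. In case (i), a jump from $y\gtrsim1$ has Lebesgue density $\asymp1/y$ on $(y/4,y)$. In case (ii), a jump by a factor $z\le z_0$ gives $X_2=zx+2-(1-z)t$, and $t$ has a bounded density. By Theorems~\ref{thm:main} and~\ref{thm:all}, it remains to decide when $\K_H<\infty$.

By \eqref{eq:qprop}, the bound \eqref{eq:foster} applies with $W=cV$ and $J=(0,b]$, both for $V=1+x$ and for $V=e^{c'x}$ with $c'$ small. The second choice and \eqref{eq:cycle} give an exponential moment of $\pi$. Paths without jumps give a lower bound on its tail. Hence
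\begin{equation}\label{eq:tails}
e^{-Cx}\le\rho(x)\le Ce^{-cx}\qquad(x\ge x_0).
\end{equation}
Suppose $\Lambda(\ep)=O(\ep^{-\theta})$ with $\theta<1$. By \eqref{eq:tails}, each shell lies in $(0,x_0]\cup[y,Cy]$ for some $y\ge x_0$, with $C$ fixed. The mean time spent in $(0,x_0]$ before $T$ is bounded. So is the mean time in $[y,Cy]$, by \eqref{eq:foster} with $V=1+x$, applied at the entrance point. Thus $\K_H<\infty$.

Otherwise, for every $j$ there are arbitrarily small $\ep$ with $\ep\Lambda(\ep)\ge\ep^{1/j}$. By \eqref{eq:tails}, shells then contain intervals $[zy,2y]\subset(x_0,\infty)$ with $z$ arbitrarily small. By \eqref{eq:qprop}, a cell started at $y$ stays in such an interval for any prescribed time, with probability tending to one as $z\to0$. Thus $\K_H=\infty$.
\end{proof}

The next result covers the self-similar fragmentation equation, $B(x)=x^\gamma$, for every $\gamma>0$. The kernel need not have a density or be bounded from below.

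\begin{corollary}\label{cor:selfsim}
Let $g(x)=x$. Let $B$ be continuous on $[0,\infty)$ and positive on $(0,\infty)$, with $B(0)=0$ and $B(x)\to\infty$ as $x\to\infty$. Let $k(\cdot,y)$ be the image under $z\mapsto zy$ of a measure $p$ on $(0,1)$, where $z\,p(\mathrm dz)$ is the law of a random variable $Z$. Assume that, for some $z_0\in(0,1)$,
\begin{equation}\label{eq:ptail}
\Pb(Z\le z_0z)\le\tfrac12\Pb(Z\le z)\qquad(0<z\le1).
\end{equation}
Then $\Hc$ decays exponentially if and only if $H$ is of power type and
\[
\liminf_{\omega\to\infty}\Big|1-\int_0^1z^{1+i\omega}\,p(\mathrm dz)\Big|>0.
\]
\end{corollary}

Condition \eqref{eq:ptail} holds if $p$ vanishes near $0$, or has a density comparable to a power there.

\begin{proof}
Here $\lambda=1$ and $\phi(x)=x$. The tagged cell jumps from $y$ to $Zy$ at rate $B(y)$, with lag $-\log Z$. So the last displayed condition is non-resonance. Since $B(0)=0$, we have $\W=\infty$. By Theorems~\ref{thm:main} and~\ref{thm:all}(a), it suffices to prove $\K<\infty$.

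By \eqref{eq:ptail}, there is $\theta>0$ such that $\E[(z/Z)^\theta;Z\le z]\le C\,\Pb(Z\le z)$ for all $z\le1$. The function $V=x+x^{-\theta}$ satisfies
\[
\Lc V=x\big(1-B(x)(1-\E Z)\big)+x^{-\theta}\big(B(x)(\E Z^{-\theta}-1)-\theta\big)\le-cV+C\one_J
\]
with $J$ compact. Hence $GV\lesssim V$.

Let $Y$ be the point at which an excursion first enters $I_x$, conditionally on entering. By \eqref{eq:cycle}, $\rho(x)R(x)=\E\,G(Y,I_x)$. For $x>x_0$ we have $Y=x$, and $G(x,I_x)\lesssim V(x)/x\lesssim1$. For $x<x_0$ we have $G(Y,I_x)\lesssim(x/Y)^\theta$. Given the size $y$ before the entering jump, $Y/y$ has the law of $Z$ conditioned on $Z\le x/y$. So $\E(x/Y)^\theta\le C$.
\end{proof}

By Dirichlet's approximation theorem, every finitely supported $p$ is resonant here. On the other hand, let $-\log Z-1$ have the Cantor distribution. The modulus of its characteristic function is $\prod_{j\ge1}|\cos(3^{-j}\omega)|$, which is at most $2^{-1/2}$ for large $\omega$. So the quadratic entropy decays exponentially. Yet a Dirac datum stays singular forever, because the convolution powers of the Cantor measure are singular. Our last example shows the opposite phenomenon.

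\begin{example}\label{ex:nogap}
Let $g=1$ and $k(x,y)=2/y$. We construct a smooth, positive, bounded $B$ for which solutions converge exponentially in a weighted total variation norm, but no admissible entropy decays exponentially.

For $j\ge2$ let $J_j=100\cdot4^j+[0,4j]$. Choose a smooth $\phi$ equal to $1$ outside these intervals. On $J_j$ we require
\[
e^{-j}\le\phi\le1,\qquad-1\le\phi'/\phi\le1-1/j,
\]
with $\phi'/\phi=1-1/j$ on a subinterval $J_j'$ of length $j$. Then $3/4\le\Phi(x)/x\le1$. Define
\[
B=\frac{\phi-\phi'}{2\Phi/x-\phi},
\]
so that \eqref{eq:dual} holds with $\lambda=1$. The function $B$ is bounded. It is at least $e^{-j}/(2j)$ on $J_j$ and at least $1/2$ elsewhere, so $xB(x)\to\infty$. The rate $q=B+1-\phi'/\phi$ is bounded and at least $B$. Each jump lands below half the current size with probability at least $1/3$. Thus $\Lc x\le1-xB(x)/6$, and (A2) holds.

The main theorem of \cite{CGY} applies to the uniform kernel with $g=1$, $B$ continuous and $xB(x)\to\infty$. It gives exponential convergence in the total variation norm with weight $1+x^2$. However, $q\le3/j$ on $J_j'$. For large $j$, the left endpoint $x$ of $J_j'$ therefore satisfies $\rho(x)R(x)=G(x,I_x)\ge je^{-3}$. Hence $\K=\infty$.
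\end{example}

\section*{Conclusion}

Whenever the eigenelements exist, the half-life of the quadratic entropy is of order $\K+\Sy$, and the same holds for every entropy of power type. Exponential decay can fail only because lineages are trapped among rare sizes, or because they stay synchronised. Entropies of slower growth also require rare sizes to be left quickly, which is measured by $\K_H$, and a bounded mean waiting time between divisions.

One case is not completely settled. For an entropy that is not of power type, and coefficients that satisfy neither (M) nor the diffuseness condition, we have the exact criterion for time averages but only necessary conditions for the solution itself. We expect the missing condition to depend on the fine structure of the lag distribution.

\end{document}
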